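\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}

\title{On diffusion processes with general traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a diffusion with a large drift inside finitely many domains, observed only while it is outside them. Freidlin, Koralov, and Wentzell found the limit of this trace process when the drift is strictly inward on the boundary and the exit distribution from each domain has a limit independent of the starting point. We drop the second assumption and weaken the first. For every smooth drift that points inward near the boundary, whatever its dynamics, the trace is asymptotically described by finitely many boundary conditions of Feller type, and so is each of its limit points. The limit itself may fail to exist, even for a gradient field with one equilibrium. For arbitrary drifts, we give a necessary and sufficient condition for convergence to the Freidlin--Koralov--Wentzell process. We also find the limiting boundary conditions for traps with several equilibria, and prove the conjectured convergence for fields with closed flow lines.
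\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J60, 60J50, 60F17, 35B25, 35J25.}

{Keywords: Trace Process, Exit Problem, Non-local Boundary Conditions, Local Time, Averaging.}

\section{Introduction}

Let $D_1,\dots,D_n$ be connected open subsets of the torus $\mathbb T^d$, $d\ge2$, with smooth boundaries and disjoint closures. Put $D=\bigcup_kD_k$ and $U=\mathbb T^d\setminus\overline D\ne\emptyset$. Given a vector field $v$ that is smooth on $\overline D$ and vanishes on $U$, consider the diffusion $X^\ep_t$ with generator
\[
L^\ep=L+\frac1\ep\, v\cdot\nabla,\qquad L=\frac12\Delta+b\cdot\nabla .
\]
Smooth means $C^\infty$. The Laplacian, gradients, distances, and surface measure refer to an arbitrary smooth Riemannian metric, so $L$ is a general non-degenerate generator with smooth coefficients. Our subject is the behavior, as $\ep\downarrow0$, of the trace of $X^\ep_t$ on $\overline U$:
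\[
Y^\ep_t=X^\ep_{A^{-1}(t)},\qquad A_t=\int_0^t1_U(X^\ep_u)\,du,\qquad A^{-1}(t)=\inf\{u:A_u>t\}.
\]
Its paths are continuous in the compact space $U'$ obtained from $\overline U$ by shrinking each $\partial D_k$ to a point. Convergence of processes will mean weak convergence in $C([0,\infty),U')$.

Let $a$ be the normal component of $v$ on $\partial D$, positive when $v$ points into $D$. Let $\mu^{x,\ep}$ be the distribution of the exit point from $D$ for the process started at $x\in D$. Freidlin, Koralov, and Wentzell \cite{FKW} work under two assumptions:

(I) $a>0$ everywhere on $\partial D$;

(II) for each $k$, the measures $\mu^{x,\ep}$ converge, uniformly on compact subsets of $D_k$, to a measure $\mu_k$ independent of $x$.

\noindent
Their main result, Theorem 3.1 of \cite{FKW}, is proved for the Euclidean $L=\frac12\Delta$. It says that $Y^\ep_t$ converges to a Markov process on $U'$, which we call the FKW process. Functions in the domain of its generator are constant on each $\partial D_k$, and their normal derivatives have zero integral against $\nu_k=\mu_k/(2a)$.

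Assumption (II) presupposes the answer to the exit problem, and it typically fails when a trap has several attractors. Assumption (I) excludes all fields that are continuous on the torus, and all fields that are somewhere tangent to $\partial D$. We ask what happens without them.

Our main result, Theorem~\ref{main}, concerns fields that point into $D$ near the boundary, possibly with $a=0$ on the boundary itself. Nothing is assumed about the flow inside, which may have infinitely many attractors. We show that each trap nevertheless acts as if it had finitely many internal states. The resolvent of $Y^\ep_t$ is uniformly close to the solution of a boundary problem with finitely many unknown constants, with error $O(\ep)$ under (I). Every limit point of $Y^\ep_t$ is governed by a problem of the same kind. One cannot replace ``limit point'' by ``limit'': we construct a gradient field that satisfies (I), has one non-degenerate equilibrium, and whose trace does not converge.

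Our second result, Theorem~\ref{crit}, gives the exact hypothesis for the conclusion of \cite{FKW}. For an arbitrary bounded measurable drift, the trace converges to an FKW process, uniformly in the starting point, if and only if the analogue of (II) holds for the exit from one fixed small neighborhood of each $\overline D_k$.

We also settle two questions left open in \cite{FKW}. For traps with several equilibria, Section 4.2 of \cite{FKW} sketches an approximation of the limit but gives no generator. Theorem~\ref{several} gives the boundary conditions explicitly. For planar fields with closed flow lines, Section 4.4 of \cite{FKW} predicts convergence to an FKW process. Theorem~\ref{tangent} proves a more general statement in any dimension and identifies the measure. In the plane, for a domain bounded by one curve on which $v\neq0$, it follows that the limit points are described by finitely many boundary constants if and only if $a\ge0$.

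Several ingredients come from earlier work. Boundary conditions of the form used below were introduced by Feller \cite{Fe} for countable Markov chains; see \cite{FHY} for the related Feller measures. Collapsing a hole to a point is known as darning \cite{CF}. Approximations of such processes by means of large diffusivity are studied in \cite{CP} and \cite{FKW2}, and the latter paper also uses the exit from a neighborhood of $\overline D_k$. The closest precursor of Theorem~\ref{tangent} that we know is the averaging theorem of Sowers \cite{So} for a planar Hamiltonian that is flat on a region. Lemma~\ref{rank} below extends to arbitrary dynamics the exponential leveling proved by Day \cite{Day} for one stable equilibrium, and its proof uses the splitting idea of \cite{Nu}.

Section~\ref{limit} introduces the limiting processes. Section~\ref{conv} contains the two general theorems. In Section~\ref{appl} we treat several equilibria, the counterexample, and closed flow lines, and discuss the limits of the results.

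\section{Description of the limiting processes}\label{limit}

Let $r$ be the signed distance to $\partial U=\partial D$, positive in $U$, and let $s=-r$. Near $\partial U$, let $\theta(x)$ be the boundary point closest to $x$. We write $\partial_r$ for the normal derivative directed into $U$. Thus $a=v\cdot\nabla s$ on $\partial U$. The mass of a measure $\nu$ is $|\nu|$, and $\nu(g)=\int g\,d\nu$. Positive constants $c,C$ do not depend on $\ep$.

For $\lambda\ge0$, let $G_\lambda\psi$ solve $\lambda w-Lw=\psi$ in $U$ with zero boundary values. Let $P_\lambda\phi$ be the Poisson integral that solves $\lambda w=Lw$ with boundary values $\phi\in L^\infty(\partial U)$. We use the following classical facts (see \cite{GT} for the elliptic estimates). The operator $G_\lambda$ is bounded from $L^\infty(U)$ to $W^{2,p}(U)$ for all $p<\infty$. Hence $\partial_rG_\lambda:L^\infty(U)\to C(\partial U)$ is compact. It preserves positivity, and $\partial_rG_\lambda1>0$ by Hopf's lemma. By Fatou's theorem, each bounded solution of $\lambda w=Lw$ equals $P_\lambda\phi$ for a unique $\phi$. Finally,
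\begin{equation}\label{PG}
P_0-P_\lambda=\lambda G_\lambda P_0=\lambda G_0P_\lambda .
\end{equation}
If $f$ and $Lf$ belong to $C_b(U)$, then $f$ has boundary values $f|_{\partial U}\in L^\infty(\partial U)$, and
\[
f=P_0(f|_{\partial U})+f^\circ,\qquad f^\circ=-G_0Lf\in C^1(\overline U).
\]

A {\it boundary system} $(h,\nu,q)$ of size $N$ consists of non-negative functions $h_1,\dots,h_N$ on $\partial U$ with sum $1$, non-zero finite measures $\nu_1,\dots,\nu_N$ on $\partial U$, and numbers $q_{ij}\ge0$, $i\ne j$. Given $\lambda>0$ and $\psi\in C_b(U)$, we look for $f\in C_b(U)$ and constants $c_1,\dots,c_N$ such that
\begin{equation}\label{bvp}
\begin{gathered}
\lambda f-Lf=\psi\ \text{ in }U,\qquad f|_{\partial U}=\sum_jc_jh_j,\\
\nu_i(\partial_rf^\circ)+\sum_{j\ne i}q_{ij}(c_j-c_i)=0,\qquad i=1,\dots,N.
\end{gathered}
\end{equation}
Put
\[
F_{ij}(\lambda)=\nu_i\big(\partial_r(P_0h_j-P_\lambda h_j)\big),\qquad
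F_i(\lambda)=\sum_jF_{ij}(\lambda)=\lambda\nu_i(\partial_rG_\lambda1).
\]
These numbers increase with $\lambda$, because $P_\lambda h_j$ decreases. The system is {\it admissible} if $q_{ij}\ge F_{ij}(\lambda)$ for all $\lambda>0$ and $i\ne j$.

Informally, a particle that hits $\partial U$ at $x$ is put in state $j$ with probability $h_j(x)$. In state $i$ it makes excursions into $U$ from points distributed according to $\nu_i$. The number $q_{ij}$ is the total rate of passage from $i$ to $j$. Admissibility says that it is at least the rate due to the excursions.

The first line of (\ref{bvp}) means that $f=G_\lambda\psi+\sum_jc_jP_\lambda h_j$. The second then becomes the linear system
\begin{equation}\label{lin}
(Mc)_i:=F_i(\lambda)c_i+\sum_{j\ne i}\big(q_{ij}-F_{ij}(\lambda)\big)(c_i-c_j)=\nu_i(\partial_rG_\lambda\psi).
\end{equation}
Let $m_\lambda=\lambda\min\partial_rG_\lambda1>0$. Looking at an index where $|c_i|$ is largest, we see that
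\begin{equation}\label{inv}
\begin{gathered}
\text{if }\ q_{ij}-F_{ij}(\lambda)\ge-\frac{m_\lambda}{4N}|\nu_i|\ \text{ for all }i\ne j,\\
\text{then }\ \max_i|c_i|\le\frac2{m_\lambda}\max_i\frac{|(Mc)_i|}{|\nu_i|}\ \text{ for all }c\in\mathbb R^N .
\end{gathered}
\end{equation}
In particular, for an admissible system, (\ref{bvp}) has a unique solution $f=R_\lambda\psi$.

We say that a family of continuous $U'$-valued processes $Y_t$, indexed by the starting point $x\in U$, has resolvent $R_\lambda$ if
\begin{equation}\label{fdd}
\int_{\mathbb R_+^m}e^{-\sum\lambda_it_i}\,\E_x\prod_{i=1}^m\psi_i(Y_{t_1+\dots+t_i})\,dt
=R_{\lambda_1}\big(\psi_1R_{\lambda_2}(\psi_2\cdots R_{\lambda_m}\psi_m)\big)(x)
\end{equation}
for all $m$, all $\lambda_i>0$, and all $\psi_i\in C(U')$. This is the Markov property written for Laplace transforms, and it determines the laws. When $R_\lambda$ comes from an admissible system, we speak of the {\it process of the system}. Its existence will follow from the limit theorems whenever we need it.

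Suppose that $h_i=1$ in a neighborhood of the support of $\nu_i$ for each $i$, and take $q_{ij}=\nu_i(\partial_rP_0h_j)$. This system is admissible, since $q_{ij}-F_{ij}(\lambda)=\nu_i(\partial_rP_\lambda h_j)\ge0$. Its boundary conditions reduce to
\begin{equation}\label{simple}
f|_{\partial U}=\sum_jc_jh_j,\qquad \nu_i(\partial_rf)=0,\quad i=1,\dots,N.
\end{equation}
The FKW process with measures $\nu_k$ on $\partial D_k$ is the case $N=n$, $h_k=1_{\partial D_k}$. Then $R_\lambda$ preserves $C(U')$, and (\ref{fdd}) is understood for all $x\in U'$. This process determines each $\nu_k$ up to a factor. Indeed, a smooth $f$ that vanishes on $\partial U$ and is supported near $\partial D_k$ is in the range of $R_\lambda$ exactly when $\nu_k(\partial_rf)=0$.

\section{Convergence of the trace}\label{conv}

A {\it defining function} is a smooth function $H$ on $\overline D$ that is positive in $D$ and satisfies $H=0$, $\nabla H\ne0$ on $\partial D$. We call $v$ {\it trapping} if, for some defining function and some small $\delta>0$,
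\begin{equation}\label{trap}
v\cdot\nabla H>0\quad\text{on }\{0<H\le\delta\}.
\end{equation}
This allows $v$ to vanish on $\partial D$, even to infinite order. If $a>0$, then (\ref{trap}) holds with $H=s$ near $\partial D$. In that case we always make this choice and take $\delta$ as small as needed.

Let $K=\{H\ge\delta\}$, and let $\tau$ be the hitting time of $K$. Let $\ell_t$ be the local time of $X^\ep_t$ on $\partial U$, normalized as the increasing term in Tanaka's formula for $r^+(X^\ep_t)$. Define measures $\kappa^{x,\ep}$ on $\partial U$ and a number $\omega(\ep)$ by
\[
\kappa^{x,\ep}(g)=\E_x\int_0^\tau g(X^\ep_t)\,d\ell_t,\qquad \omega(\ep)=\sup_{x\in\mathbb T^d}|\kappa^{x,\ep}| .
\]
The resolvent of the trace is
\[
R^\ep_\lambda\psi(x)=\E_x\int_0^\infty e^{-\lambda t}\psi(Y^\ep_t)\,dt,\qquad x\in\mathbb T^d .
\]
It is the unique solution $u\in W^{2,p}(\mathbb T^d)$, $p>d$, of $L^\ep u=1_U(\lambda u-\psi)$. Our main result is the following.

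\begin{theorem}\label{main}
Let $v$ be trapping. Then $\omega(\ep)\to0$. There are points $z_1,\dots,z_N\in K$, independent of $\ep$, and partitions of unity $h^\ep_1,\dots,h^\ep_N$ on $\partial U$ for which the following holds. Put
\[
\mu_i^\ep=\mu^{z_i,\ep},\qquad \nu_i^\ep=\int\kappa^{x,\ep}\,\mu_i^\ep(dx),\qquad q_{ij}^\ep=\mu_i^\ep(h_j^\ep).
\]

(a) For each $\lambda>0$ and all small $\ep$, problem (\ref{bvp}) for the system $(h^\ep,\nu^\ep,q^\ep)$ has a unique solution $f^\ep$, and
\[
\sup_U|R^\ep_\lambda\psi-f^\ep|\le C(\lambda)\,\omega(\ep)\sup_U|\psi|,\qquad\psi\in C_b(U).
\]
The trace converges for all starting points in $U$ if and only if $f^\ep$ converges pointwise for all $\lambda$ and $\psi$.

(b) If $a>0$, then $\omega(\ep)\le C\ep$. In this case (a) also holds, with $o(1)$ in place of $\omega(\ep)$, if $\nu^\ep_i$ is replaced by $\ep\mu_i^\ep/(2a)$.

(c) Every sequence $\ep\downarrow0$ has a subsequence along which $Y^\ep_t$ converges, for all starting points in $U$, to the process of an admissible boundary system of size at most $N$.
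\end{theorem}

In the second theorem, and in Lemmas~\ref{compact} and \ref{structure}, the drift is {\it arbitrary}: $v$ is any bounded measurable field that vanishes on $U$, and it may depend on $\ep$. Fix $\delta_1>0$ so small that $\{0\le r\le2\delta_1\}$ is a smooth collar of $\partial U$. Let $\sigma$ be the hitting time of $S=\{r=\delta_1\}$, and put
\[
\Lambda^{x,\ep}(g)=\E_x\int_0^\sigma g(X^\ep_t)\,d\ell_t .
\]

\begin{theorem}\label{crit}
For an arbitrary drift, the following are equivalent.

(a) There is a family of laws indexed by $x\in U'$ such that the trace started at $x_\ep\in\overline U$ converges to the law with index $x$ whenever $x_\ep\to x$ in $U'$.

(b) For each $k$, the distribution of $X^\ep_\sigma$ converges weakly, uniformly in the starting point $x\in\partial D_k$, to a limit independent of $x$.

(c) For each $k$, the measures $\Lambda^{x,\ep}$ converge weakly, uniformly in $x\in\partial D_k$, to a measure $\nu_k$ independent of $x$.

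\noindent
When they hold, the limit in (a) is the FKW process with measures $\nu_k$.
\end{theorem}

Our basic tool is the It\^o--Tanaka formula. Let $w$ be continuous, with restrictions to $U$ and to $D$ in $W^{2,p}$, $p>d$. Let $[w]=\partial_r(w|_U)-\partial_r(w|_D)$ be the jump of its normal derivative. Then
\begin{equation}\label{ito}
w(X^\ep_t)-\int_0^tL^\ep w(X^\ep_u)\,du-\int_0^t[w](X^\ep_u)\,d\ell_u\quad\text{is a martingale.}
\end{equation}
For piecewise smooth $w$, this follows from Tanaka's formula on writing $w=w'+r^+w''$ near $\partial U$ with smooth functions $w',w''$. The general case follows by approximation and Krylov's estimate \cite{Kr}. We also use (\ref{ito}) locally, and with the factor $e^{-\lambda A_t}$. Applying it to $G_\lambda\psi$ and $G_0\psi$, extended by zero to $D$, we get for $x\in\overline D$
\begin{gather}
R^\ep_\lambda\psi(x)=\E_x\int_0^\infty e^{-\lambda A_t}\,\partial_rG_\lambda\psi(X^\ep_t)\,d\ell_t,\label{rep1}\\
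\E_x\int_0^\tau\psi(X^\ep_t)\,dA_t=\kappa^{x,\ep}(\partial_rG_0\psi).\label{rep2}
\end{gather}
The proofs of the theorems rest on four lemmas.

\begin{lemma}\label{compact}
For an arbitrary drift, the laws of $Y^\ep_t$, over all $\ep$ and all starting points, are tight, and
\begin{equation}\label{near}
\lambda R^\ep_\lambda r\le C\lambda^{-1/2}\quad\text{on }\partial U .
\end{equation}
Every sequence $\ep\downarrow0$ has a subsequence along which $R^\ep_\lambda\psi$ converges locally uniformly in $U$ for all $\lambda>0$ and $\psi\in C_b(U)$. The limits $R_\lambda\psi$ satisfy the resolvent identity and $(\lambda-L)R_\lambda\psi=\psi$. The boundary values converge weak-$*$ in $L^\infty(\partial U)$, and $Y^\ep_t$ converges, for all starting points in $U$, to a process with resolvent $R_\lambda$.
\end{lemma}

\begin{proof}
Let $\varphi\in W^{2,\infty}(\mathbb T^d)$ be constant on each $\overline D_k$. Then $\varphi(Y^\ep_t)-\int_0^tL\varphi(Y^\ep_u)du$ is a continuous martingale whose quadratic variation grows at a rate at most $\sup|\nabla\varphi|^2$. Hence the processes $\varphi(Y^\ep_t)$ are tight. Such functions are dense in $C(U')$ and $U'$ is compact, so $Y^\ep_t$ is tight. We also get $R^\ep_\lambda L\varphi=\lambda R^\ep_\lambda\varphi-\varphi$.

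Take $\varphi$ to be the function of $r$ that vanishes for $r\le0$ and has derivative $\min(r,\eta)\chi(r)$ for $r>0$. Here $\eta\le\delta_1$, and $\chi$ is a fixed cutoff equal to $1$ on $[0,\delta_1]$ and to $0$ beyond $2\delta_1$. Then $0\le\varphi\le C\eta$ and $L\varphi\ge\frac121_{\{0<r<\eta\}}-C\eta$. Therefore
\begin{equation}\label{collar}
R^\ep_\lambda1_{\{0<r<\eta\}}\le C(1+\lambda^{-1})\eta .
\end{equation}
For $\eta=\delta_1$ we have $\varphi\ge cr^2$ in $U$, so $\lambda R^\ep_\lambda r^2\le C/\lambda$ on $\partial U$. This gives (\ref{near}) by the Cauchy--Schwarz inequality.

By interior elliptic estimates, the functions $R^\ep_\lambda\psi$ are locally equicontinuous in $U$. Choose a subsequence along which they converge for rational $\lambda$ and for $\psi$ in a countable dense subset of $C_0(U)$. By the resolvent identity and (\ref{collar}), they converge for all $\lambda$ and all $\psi\in C_b(U)$. Moreover, by (\ref{collar}), $R^\ep_\lambda\psi^\ep\to R_\lambda\psi$ whenever $\psi^\ep\to\psi$ boundedly and locally uniformly. So we can pass to the limit in the resolvent identity and in (\ref{fdd}), which holds for $Y^\ep_t$ by the Markov property. Together with tightness, this proves the convergence of the processes. The boundary values converge because $R^\ep_\lambda\psi=G_\lambda\psi+P_\lambda(R^\ep_\lambda\psi|_{\partial U})$ and $P_\lambda$ is injective.
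\end{proof}

We call such an $R_\lambda$, and its process, a {\it limit point}. By (\ref{collar}), the process determines $R_\lambda$ on all of $C_b(U)$. Put $B_\lambda\psi=R_\lambda\psi|_{\partial U}$. The space $\mathcal V=B_\lambda C_b(U)\subset L^\infty(\partial U)$ contains $1$ and, by the resolvent identity, does not depend on $\lambda$. Its dimension is the {\it rank} of the limit point.

\begin{lemma}\label{structure}
A limit point of finite rank $N$ is the process of an admissible boundary system of size $N$.
\end{lemma}

\begin{proof}
1) Let $f$ be in the range of the resolvent, and let $\phi=f|_{\partial U}$. For each $\rho>0$ we have $f=R_\rho(\rho f-Lf)$. Taking boundary values gives
\begin{equation}\label{yos}
\phi=\Pi_\rho\phi+B_\rho(\rho f^\circ-Lf^\circ),\qquad\text{where }\Pi_\rho=\rho B_\rho P_0 .
\end{equation}
The operator $\Pi_\rho:L^\infty(\partial U)\to\mathcal V$ preserves positivity and constants. Since $|f^\circ|\le Cr$ and $Lf^\circ$ is bounded, (\ref{near}) and (\ref{yos}) show that $\Pi_\rho\phi\to\phi$ as $\rho\to\infty$, for each $\phi\in\mathcal V$.

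2) The space $\mathcal V$ is a vector lattice in the order inherited from $L^\infty$. Indeed, for $\phi\in\mathcal V$, let $\bar\phi\in\mathcal V$ be a limit point of $\Pi_\rho(\phi^+)$ as $\rho\to\infty$. By step 1, $\bar\phi\ge\phi^+$. If $\phi_1\in\mathcal V$ and $\phi_1\ge\phi^+$, then $\phi_1=\lim\Pi_\rho\phi_1\ge\bar\phi$. So $\bar\phi$ is the supremum of $\phi$ and $0$ in $\mathcal V$.

Every Archimedean vector lattice of dimension $N$ is order isomorphic to $\mathbb R^N$ (\cite{Sch}, Chapter II). Hence $\mathcal V$ has a basis $h_1,\dots,h_N$ such that $\sum c_jh_j\ge0$ exactly when all $c_j\ge0$. Each $h_j$ is bounded by a multiple of $1$, so all coordinates of $1$ are positive. After rescaling, $\sum h_j=1$.

3) By (\ref{rep1}), $\partial_rG_\rho\psi\ge0$ implies $B_\rho\psi\ge0$. Thus the $i$-th coordinate of $B_\rho\psi$ is a well-defined positive linear functional of $\partial_rG_\rho\psi$. Its domain contains the strictly positive function $\partial_rG_\rho1$, on which it equals $1/\rho$. By the Hahn--Banach and Riesz theorems, it is the integral against a non-zero measure $\nu_i^\rho$.

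Write $\phi=\sum c_jh_j$, and divide the $i$-th coordinate of (\ref{yos}) by $|\nu_i^\rho|$. With $\bar\nu_i^\rho=\nu_i^\rho/|\nu_i^\rho|$, we get from (\ref{PG}) and $\Pi_\rho1=1$ that
\begin{equation}\label{rho}
\bar\nu_i^\rho(\partial_rf^\circ)+\sum_{j\ne i}q_{ij}^\rho(c_j-c_i)=0,\qquad
q^\rho_{ij}=\bar\nu_i^\rho\big(\partial_r(P_0h_j-P_\rho h_j)\big).
\end{equation}
Choosing $f$ with $\phi=h_j$ shows that $q^\rho_{ij}$ is bounded in $\rho$ for $i\ne j$. Let $\rho\to\infty$ along a sequence for which $\bar\nu^\rho_i\to\nu_i$ and $q^\rho_{ij}\to q_{ij}$. Then (\ref{rho}) shows that $R_\lambda\psi$ solves (\ref{bvp}). For $\rho\ge\lambda$ we have $q_{ij}^\rho\ge\bar\nu_i^\rho(\partial_r(P_0h_j-P_\lambda h_j))$. In the limit this gives admissibility.
\end{proof}

The next lemma is the reason why a trap has finitely many internal states.

\begin{lemma}\label{rank}
Let $v$ be trapping. There are points $z_1,\dots,z_N\in K$ and Borel partitions of unity $h_1^\ep,\dots,h_N^\ep$ on $K$ such that
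\[
\Big|u(x)-\sum_jh^\ep_j(x)u(z_j)\Big|\le Ce^{-c/\ep}\sup|u|,\qquad x\in K,
\]
for all small $\ep$ and all $u\in C(\overline D)$ with $L^\ep u=0$ in $D$.
\end{lemma}

\begin{proof}
1) In this step $K$ may be any compact set with non-empty interior. Let $K'\subset D$ be a compact neighborhood of $K$. Let $p$ be the supremum, over starting points in $\partial K'$, of the probability of reaching $\partial D$ before $K$. Suppose that a Borel map $z:K\to\{z_1,\dots,z_N\}\subset K$ and a number $\vartheta\in(0,1)$ satisfy
\begin{equation}\label{har}
w(x)\ge\vartheta\, w(z(x)),\qquad x\in K,
\end{equation}
for all non-negative solutions of $L^\ep w=0$ in the interior of $K'$. We claim that the estimate of the lemma holds with $2p/\vartheta$ in place of $Ce^{-c/\ep}$.

Let $Q(x,\cdot)$ be the distribution of the first point of $K\cup\partial D$ visited after reaching $\partial K'$. Then $u=Qu$ on $K$, and $Q(x,\partial D)\le p$. By (\ref{har}), the kernel $Q_1(x,\cdot)=Q(x,\cdot)-\vartheta Q(z(x),\cdot)$ is non-negative. Its mass is $1-\vartheta$, and $u(x)=\vartheta u(z(x))+Q_1u(x)$. Let $Q_2$ be the restriction of $Q_1$ to $K$. Iterating,
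\[
u=\sum_{m\ge0}Q_2^m\big(\vartheta\,u\circ z+Q_1(u1_{\partial D})\big)\quad\text{on }K .
\]
Put $h_j^\ep=\vartheta\sum_mQ_2^m1_{\{z=z_j\}}$. Then $|u-\sum_jh_j^\ep u(z_j)|\le(p/\vartheta)\sup|u|$. The case $u=1$ shows that $0\le1-\sum_jh^\ep_j\le p/\vartheta$. Adding this deficit to $h_1^\ep$ proves the claim.

2) Take $K'=\{H\ge3\delta/4\}$. By (\ref{trap}), for a small $c_0>0$ and small $\ep$ we have $L^\ep e^{-c_0H/\ep}\le0$ on $\{\delta/2\le H\le\delta\}$. Hence $p\le e^{-c_0\delta/(4\ep)}$.

On a ball of radius $\ep$, rescaled to unit size, $\ep^2L^\ep$ is uniformly elliptic with bounded coefficients. Harnack's inequality along a chain of such balls gives (\ref{har}) with
\begin{equation}\label{har2}
\vartheta=e^{-C_0(1+\eta/\ep)},
\end{equation}
provided that ${\rm dist}(x,z(x))\le\eta$ and $\eta$ is small. The constant $C_0$ does not depend on $\eta$. Fix $\eta$ with $C_0\eta<c_0\delta/4$, and let $z_1,\dots,z_N$ be an $\eta$-net of $K$. Then $p/\vartheta$ is exponentially small.
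\end{proof}

\begin{lemma}\label{loc}
(a) If $v$ is trapping, then $\omega(\ep)\to0$, and $|\kappa^{x,\ep}|\ge c\ep$ for $x\in\partial U$.

(b) If $a>0$, then $\omega(\ep)\le C\ep$, and $\E_x\tau\le C\ep$ for $x\in\overline D$. Moreover,
\begin{equation}\label{kap}
\ep^{-1}\kappa^{x,\ep}(g)\to\frac{g(x)}{2a(x)}
\end{equation}
uniformly in $x\in\partial U$ and in $g$ from any compact subset of $C(\partial U)$.
\end{lemma}

\begin{proof}
Each estimate comes from (\ref{ito}), stopped at $\tau$.

(a) Given $\eta\in(0,\delta)$, define $\Theta$ by $\Theta(0)=0$ and
\[
\Theta'(t)=e^{C_1t}\ \text{ for }t\le\eta,\qquad \Theta'(t)=e^{C_1\eta-(t-\eta)/\eta}\ \text{ for }t\ge\eta .
\]
Let $w=\Theta(H)$ in $D$ and $w=0$ in $U$. Then $[w]=|\nabla H|$, and in $D$
\[
L^\ep w=\tfrac12|\nabla H|^2\Theta''+(LH+\ep^{-1}v\cdot\nabla H)\Theta' .
\]
By (\ref{trap}), this is non-negative on $\{H<\eta\}$ if $C_1$ is large, independently of $\eta$. It is non-negative on $\{\eta<H<\delta\}$ if $\ep$ is small. Hence $\limsup\omega(\ep)\le C\sup\Theta\le C\eta$, and $\eta$ was arbitrary.

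For the lower bound, take $w=e^{-C_2H/\ep}$ in $D$ and $w=1$ in $U$. For large $C_2$ we have $L^\ep w\ge0$ outside $K$, and $[w]\ge-C/\ep$. Thus $e^{-C_2\delta/\ep}\ge1-C\ep^{-1}|\kappa^{x,\ep}|$.

(b) Let $a_0=\min a$. If $\delta$ and $\ep$ are small, then
\begin{equation}\label{super}
L^\ep e^{-a_0s/\ep}\le-c\ep^{-2}e^{-a_0s/\ep}\quad\text{in }D\setminus K .
\end{equation}
Extended by $1$ to $U$, the function $e^{-a_0s/\ep}$ has jump $-a_0/\ep$. It follows that
\begin{equation}\label{occ}
\omega(\ep)\le\ep/a_0,\qquad \E_x\int_0^\tau(1_De^{-a_0s/\ep})(X^\ep_t)\,dt\le C\ep^2 .
\end{equation}
By (\ref{rep2}), $\E_xA_\tau\le C\ep$ for $x\in\overline D$. The function $s^+$ has a positive jump and satisfies $L^\ep s\ge c/\ep$ in $D\setminus K$. So the expected time spent in $D$ before $\tau$ is also at most $C\ep$.

For smooth $g$ on $\partial U$, put $\mathcal E_g=g(\theta)e^{-2a(\theta)s/\ep}$. This function is annihilated by $\frac12\partial_s^2+\ep^{-1}a(\theta)\partial_s$. Since $v\cdot\nabla s=a(\theta)+O(s)$, the remaining terms of $L^\ep$ give
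\begin{equation}\label{layer}
|L^\ep\mathcal E_g|\le C\ep^{-1}(1+s/\ep)^2e^{-2a_0s/\ep}\le C\ep^{-1}e^{-a_0s/\ep}\quad\text{in }D\setminus K .
\end{equation}
Let $w=\ep\mathcal E_{g/(2a)}$ in $D\setminus K$. In $U$, let $w$ be $\ep$ times a fixed smooth extension of $g/(2a)$. Then $[w]=-g+O(\ep)$. By (\ref{ito}), (\ref{occ}), and (\ref{layer}), $\kappa^{x,\ep}(g)=w(x)+O(\ep^2)$. This proves (\ref{kap}) for smooth $g$. The general case follows by approximation, since $\omega(\ep)\le C\ep$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
Take $z_j$ and $h_j^\ep$ from Lemma~\ref{rank}, and put $h^\ep_j(x)=\E_xh^\ep_j(X^\ep_\tau)$ outside $K$. Fix $\lambda$, let $|\psi|\le1$, and write $\omega=\omega(\ep)$. By Lemma~\ref{loc}, $\omega\to0$ and $\omega\ge|\nu_i^\ep|\ge c\ep$. So exponentially small terms are $O(\omega|\nu^\ep_i|)$.

1) We first show that the system is almost admissible. The function $k_j(x)=\E_x[e^{-\lambda A_\tau}h_j^\ep(X^\ep_\tau)]$ is non-negative and solves $\lambda k_j=Lk_j$ in $U$. The identity $1-e^{-\lambda A_\tau}=\lambda\int_0^\tau e^{-\lambda(A_\tau-A_t)}dA_t$, the Markov property, and (\ref{rep2}) give
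\[
h^\ep_j(x)=k_j(x)+\lambda\kappa^{x,\ep}(\partial_rG_0k_j),\qquad x\in\partial U .
\]
In particular, $k_j=P_\lambda h_j^\ep+O(\omega)$ in $U$. Integrate against $\mu_i^\ep$, and use $k_j\ge0$ and (\ref{PG}). For the system $(h^\ep,\nu^\ep,q^\ep)$ this yields
\begin{equation}\label{almost}
q^\ep_{ij}\ge F_{ij}(\lambda)-C\omega|\nu_i^\ep| .
\end{equation}
Thus (\ref{inv}) applies for small $\ep$, and $f^\ep$ exists and is unique.

2) Let $u=R^\ep_\lambda\psi$ and $c_j=u(z_j)$. By It\^o's formula, (\ref{rep2}), and Lemma~\ref{rank}, for $x\in\partial U$,
\begin{equation}\label{key}
\begin{aligned}
u(x)&=\E_xu(X^\ep_\tau)+\kappa^{x,\ep}(\partial_ru^\circ)\\
&=\sum_jc_jh_j^\ep(x)+\kappa^{x,\ep}(\partial_ru^\circ)+O(e^{-c/\ep}).
\end{aligned}
\end{equation}
Here $\partial_ru^\circ=\partial_rG_0(\psi-\lambda u)$ is bounded uniformly in $\ep$. Since $\mu^\ep_i(u)=c_i$, integrating (\ref{key}) gives
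\[
\nu_i^\ep(\partial_ru^\circ)+\sum_{j\ne i}q^\ep_{ij}(c_j-c_i)=O(e^{-c/\ep}).
\]
Put $\tilde f=G_\lambda\psi+\sum_jc_jP_\lambda h^\ep_j$. By (\ref{key}) and the maximum principle, $u-\tilde f=O(\omega)$ in $U$. Therefore $\partial_r(u-\tilde f)^\circ=-\lambda\partial_rG_0(u-\tilde f)=O(\omega)$, and
\begin{equation}\label{resid}
(Mc)_i=\nu^\ep_i(\partial_rG_\lambda\psi)+O(\omega|\nu_i^\ep|).
\end{equation}
By (\ref{lin}) and (\ref{inv}), $\tilde f-f^\ep=O(\omega)$. This proves the estimate in (a). The last sentence of (a) follows from Lemma~\ref{compact}.

3) Let $a>0$. The functions integrated against $\nu^\ep_i$ in (\ref{almost}) and (\ref{resid}) lie in a fixed compact subset of $C(\partial U)$. By (\ref{kap}), replacing $\nu^\ep_i$ by $\ep\mu_i^\ep/(2a)$ changes their integrals by $o(\ep)$. So both relations survive with $o(1)$ in place of $\omega$, and (b) follows.

4) Take a subsequence as in Lemma~\ref{compact} along which each $h_j^\ep$ also converges weak-$*$. By (\ref{key}), $\mathcal V$ lies in the span of these $N$ limits. Lemma~\ref{structure} now gives (c).
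\qed

\medskip
\noindent{\it Proof of Theorem~\ref{crit}.}
For smooth $g$ on $S$, let $w_g$ solve $Lw_g=0$ in $\Gamma=\{0<r<\delta_1\}$, with $w_g=g$ on $S$ and $w_g=0$ on $\overline D$. By (\ref{ito}),
\begin{equation}\label{exit}
\E_xg(X^\ep_\sigma)=\Lambda^{x,\ep}(\partial_rw_g),\qquad x\in\partial U .
\end{equation}
Taking $g=1$ and using Hopf's lemma, we get $c\le|\Lambda^{x,\ep}|\le C$. Applying (\ref{ito}) to the solution of $Lw=-1$ in $\Gamma$ that vanishes on $S$ and on $\overline D$ then gives $\E_xA_\sigma\le C$.

(a)$\Rightarrow$(b). The martingale property in the proof of Lemma~\ref{compact} passes to the limit, so the limit is an $L$-diffusion while in $U$. It reaches $S$, since $\E_xA_\sigma\le C$, and then crosses $S$ at once. Hence the first point visited on $S$ is an almost surely continuous functional of the path. This gives (b).

(b)$\Rightarrow$(c). By (\ref{exit}) and the bound on the masses, it is enough to show that the functions $\partial_rw_g$ are dense in $C(\partial U)$. Let a signed measure $\varsigma$ annihilate them. Let $G^\Gamma$ be the Dirichlet Green operator of $-L$ in $\Gamma$. The functional $\psi\mapsto\varsigma(\partial_rG^\Gamma\psi)$ is bounded on $L^p(\Gamma)$ for $p>d$, so it has a density $m$. A function $w\in C^\infty(\overline\Gamma)$ that vanishes on $\partial U$ equals $w_g-G^\Gamma Lw$ with $g=w|_S$. Therefore
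\[
\varsigma(\partial_rw)=-\int_\Gamma m\,Lw .
\]
Extend $m$ by zero to $\{0<r<2\delta_1\}$. The last identity shows that $L^*m=0$ there in the sense of distributions. Thus $m$ is smooth, and it vanishes on an open subset of each component. By unique continuation for second order elliptic equations \cite{Ar}, $m=0$. Since $\partial_rw$ can be any smooth function, $\varsigma=0$.

(c)$\Rightarrow$(a). Let $\psi\in C(U')$. Let $f$ solve $\lambda f-Lf=\psi$ with the FKW boundary conditions for the measures $\nu_k$, and extend it by constants to $D$. The function $z=R^\ep_\lambda\psi-f$ satisfies $L^\ep z=\lambda1_Uz$ and $[z]=-g$, where $g=\partial_rf$. Hence, for $x\in\partial U$,
\begin{equation}\label{zz}
z(x)=\E_xe^{-\lambda A_\sigma}z(X^\ep_\sigma)+\E_x\int_0^\sigma e^{-\lambda A_t}g(X^\ep_t)\,d\ell_t .
\end{equation}
By Fubini's theorem and the Markov property, the last term equals
\[
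\Lambda^{x,\ep}(g)-\lambda\E_x\int_0^\sigma e^{-\lambda A_t}\Lambda^{X^\ep_t,\ep}(g)\,dA_t .
\]
Its absolute value is at most $2\sup_{y\in\partial U}|\Lambda^{y,\ep}(g)|$, which tends to zero because $\nu_k(g)=0$. In $U$ we have $|z|\le\max_{\partial U}|z|\cdot P_\lambda1$, and $\max_SP_\lambda1<1$. So (\ref{zz}) implies that $z\to0$ uniformly on $\overline U$. The right side of (\ref{fdd}) for $Y^\ep_t$ therefore converges uniformly on $\overline U$ to the one for the FKW process. Together with tightness, this proves (a) and identifies the limit.
\qed

\medskip
\noindent{\bf Remark.} The theorem of \cite{FKW} is recovered by checking (c) under (I) and (II). Cut the path at its successive returns to $K$ after visits to $\partial D$. By (\ref{kap}), each cycle that begins before $\sigma$ contributes $\ep\mu_k(g/(2a))+o(\ep)$ to $\Lambda^{x,\ep}(g)$. The initial piece and the part of the last cycle after $\sigma$ account for $O(\ep)$. The case $g=1$ shows that the mean number of cycles is $O(1/\ep)$. Thus each limit of $\Lambda^{x,\ep}$ is a multiple of $\mu_k/(2a)$, and (\ref{exit}) with $g=1$ fixes the multiple.

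\section{Applications, examples, and remarks}\label{appl}

\subsection{Traps with several equilibria}

Assume that $a>0$. Let $O_1,\dots,O_N\in D$ be asymptotically stable equilibria of $v$, and let $\gamma_i$ be the open subset of $\partial U$ attracted to $O_i$. Assume that $\gamma=\bigcup_i\gamma_i$ has full surface measure. In this subsection, $\mu_i^\ep=\mu^{O_i,\ep}$.

Suppose that $\mu_i^\ep\to\mu_i$ weakly along a sequence $\ep\downarrow0$, and that $\mu_i(\gamma)=1$. Then $p_{ij}=\mu_i(\gamma_j)$ defines a Markov chain. For each recurrent class $I$, let $(\pi_i)_{i\in I}$ be its stationary distribution, and let $\rho_{iI}$ be the probability that the chain started at $i$ enters $I$. Finally, assume that for each $I$ there is a compact set $Q_I\subset\bigcup_{j\in I}\gamma_j$ such that
\begin{equation}\label{leak}
\mu_i^\ep(Q_I)=1-o(\ep),\qquad i\in I .
\end{equation}

\begin{theorem}\label{several}
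Along this sequence, $Y^\ep_t$ converges, for all starting points in $U$, to the process with boundary conditions
\begin{equation}\label{bc}
f=\sum_I\rho_{iI}c_I\ \text{ on each }\gamma_i,\qquad
\sum_{i\in I}\pi_i\int\frac{\partial_rf}{2a}\,d\mu_i=0\ \text{ for each }I .
\end{equation}
\end{theorem}

\begin{proof}
Conditions (\ref{bc}) have the form (\ref{simple}), so they determine a resolvent. By Lemma~\ref{compact}, we only need to verify them for every limit point. Let $u^\ep=R^\ep_\lambda\psi\to f$ and $c_i^\ep=u^\ep(O_i)\to c_i$ along a subsequence.

1) On each compact subset of $D$ attracted to $O_i$,
\begin{equation}\label{level}
|u-u(O_i)|\le Ce^{-c/\ep}\sup|u|\quad\text{whenever }L^\ep u=0\text{ in }D .
\end{equation}
This is the leveling property of \cite{Day}; we include a proof. Over a time $\ep T$, the process stays within any fixed distance of an orbit segment lying in $D$, except with exponentially small probability. This follows from Gronwall's lemma and the exponential martingale inequality. Choose a closed ball $V\subset D$ around $O_i$ in its basin, and $T$ such that the time-$T$ map sends $V$ into its interior. A step of length $\ep T$ from $V$ then ends in $V$ without touching $\partial D$, except with probability $Ce^{-c'/\ep}$.

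Let $V_\eta$ be the closed ball of small radius $\eta$ around $O_i$. It is reached from $V$ with probability at least $1/2$ in a number of steps that depends only on $\eta$. So the probability of going from $V$ to $\partial D$ before $V_\eta$ is at most $C_\eta e^{-c'/\ep}$, with $c'$ independent of $\eta$. Apply step 1 of the proof of Lemma~\ref{rank} with $K=V_\eta$, $K'=V_{2\eta}$, and the single point $O_i$. By (\ref{har2}), we get (\ref{level}) on $V_\eta$ once $C_0\eta<c'$. Following orbits into $V_\eta$ extends it to the other compact sets.

2) Let $Q\subset\gamma_i$ be compact, and let $\gamma'\supset Q$ be open with $\overline{\gamma'}\subset\gamma_i$. Extend $v|_{\overline D}$ smoothly across $\partial D$. Let $\varpi$ be the projection of $\{|r|\le\delta\}$ onto $\partial U$ along the flow lines of the extension. Let $\tau'\le\tau$ be the exit time from the box $B=\{|r|<\delta,\ \varpi\in\gamma'\}$.

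Take a smooth $\xi_0\ge0$ on $\partial U$ that equals $0$ on $Q$ and $1$ outside $\gamma'$. The function $\xi=\xi_0\circ\varpi+(r^+/\delta)^2$ has no jump and satisfies $|L^\ep\xi|\le C$ in $B$. It is at least $1$ on $\partial B\setminus K$. For $x\in B\cap\overline D$ with $\varpi(x)\in Q$, Lemma~\ref{loc} therefore gives
\begin{equation}\label{side}
\Prob_x(\tau'<\tau)\le C\E_x\tau\le C\ep .
\end{equation}
The set $\partial B\cap K$ is compact and attracted to $O_i$. By (\ref{level}), (\ref{side}), and $\E_x\tau\le C\ep$, we get $|u^\ep(x)-c^\ep_i|\le C\ep$ for these $x$.

Since $Q$ was arbitrary, $u^\ep\to c_i$ uniformly on compact subsets of $\gamma_i$ and on $\overline B\cap\overline D$. Hence $f=c_i$ on $\gamma_i$, and $f$ is in $W^{2,p}$ near $\gamma_i$. Also, $u^\ep-f=P_\lambda((u^\ep-f)|_{\partial U})$ tends to zero uniformly on $\overline B\cap U$. Passing to the limit in $c_i^\ep=\mu_i^\ep(u^\ep)$ gives $c_i=\sum_jp_{ij}c_j$. This is the first condition in (\ref{bc}).

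3) Apply (\ref{ito}) in $B$ to $z=u^\ep-c^\ep_i-(f-c_i)1_U$. For $x\in Q$,
\[
u^\ep(x)-c_i^\ep=\E_xz(X^\ep_{\tau'})-\lambda\E_x\int_0^{\tau'}(u^\ep-f)\,dA+\E_x\int_0^{\tau'}\partial_rf\,d\ell .
\]
The function $z$ is exponentially small on $\partial B\cap K$ and is $o(1)$ on $\overline B$. By (\ref{side}), the first term is $o(\ep)$. So is the second, since $\E_x\tau\le C\ep$. In the third term, extend $\partial_rf$ continuously from $\overline{\gamma'}$ to $\partial U$ and replace $\tau'$ by $\tau$. The error is at most $C\omega(\ep)\Prob_x(\tau'<\tau)=O(\ep^2)$. By (\ref{kap}),
\begin{equation}\label{expan}
u^\ep=c_i^\ep+\ep\,\frac{\partial_rf}{2a}+o(\ep)\quad\text{uniformly on compact subsets of }\gamma_i .
\end{equation}

4) For $i,j\in I$, put $p^\ep_{ij}=\mu_i^\ep(Q_I\cap\gamma_j)/\mu_i^\ep(Q_I)$. These stochastic matrices tend to the irreducible matrix $(p_{ij})_{i,j\in I}$, so their stationary distributions $\pi^\ep$ tend to $\pi$. By (\ref{leak}) and (\ref{expan}),
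\[
c_i^\ep=\mu_i^\ep(u^\ep)=\sum_{j\in I}p^\ep_{ij}c_j^\ep+\ep\int\frac{\partial_rf}{2a}\,d\mu_i+o(\ep),\qquad i\in I .
\]
Multiply by $\pi_i^\ep$ and sum. The constants cancel, and division by $\ep$ gives the second condition in (\ref{bc}).
\end{proof}

Suppose that, from $O_i$, exit outside any fixed neighborhood of a point $x_i\in\gamma_{j(i)}$ has exponentially small probability. This is the kind of conclusion supplied by large deviation theory (\cite{FW}, Chapters 4 and 6). Then the assumptions on $\mu_i^\ep$ hold. The recurrent classes are the cycles of the map $i\mapsto j(i)$, and each cycle $I$ contributes the condition $\sum_{i\in I}\partial_rf(x_i)/a(x_i)=0$. In the first example of Section 4.2 of \cite{FKW}, there are two equilibria and $x_i\in\gamma_i$. The limiting generator is thus $L$ with the conditions
\[
f=c_i\ \text{ on }\gamma_i,\qquad\partial_rf(x_i)=0,\qquad i=1,2 .
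\]

\begin{corollary}\label{nec}
Let $a>0$, and let each $\overline D_k$ be attracted to one asymptotically stable equilibrium. Then the trace converges for all starting points in $U$ if and only if (II) holds.
\end{corollary}

\begin{proof}
By (\ref{level}), (II) is equivalent to the convergence of the measures $\mu_k^\ep$. Theorem~\ref{several} applies along any sequence on which they converge, with $\gamma_k=Q_{\{k\}}=\partial D_k$. The limit is the FKW process with measures $\mu_k/(2a)$, and this process determines the probability measures $\mu_k$.
\end{proof}

In this setting, (\ref{expan}) shows that the oscillation of $R^\ep_\lambda\psi$ on $\partial D_k$ has exact order $\ep$ unless $\partial_rf\equiv0$ there. So no approximation that is constant on $\partial D_k$ can improve on the order $\ep$ of Theorem~\ref{main}(b).

\subsection{A trap whose trace does not converge}

\begin{theorem}\label{counter}
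Let $L=\frac12\Delta$ be Euclidean, and let $D=\{|x|<R\}$ be a ball in the torus. There is a smooth gradient field on $\overline D$, with $a>0$ and with one non-degenerate equilibrium that attracts $\overline D$, for which $Y^\ep_t$ has two different limit points.
\end{theorem}

\begin{proof}
Let $\varphi\ge0$ be smooth on $\partial D$. Let $\zeta$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ near $R$. Put
\[
v=-\nabla\Phi,\qquad\Phi(x)=|x|^2+\zeta(|x|)\,\varphi(Rx/|x|).
\]
The radial derivative of $\Phi$ is at least $2|x|$, so the origin attracts $\overline D$. Also $a=2R$.

1) We check the classical formula of \cite{MS}, \cite{Ka}: for smooth $g$,
\begin{equation}\label{gibbs}
\mu^{0,\ep}(g)=\frac{\int_{\partial D}g\,e^{-2\varphi/\ep}}{\int_{\partial D}e^{-2\varphi/\ep}}+o(1).
\end{equation}
Let $L^\ep u=0$ in $D$ and $u=g$ on $\partial D$. Put $z=u-u(0)-\mathcal E_{g-u(0)}$. Then $z=0$ on $\partial D$, and $z=o(1)$ on $\partial K$ by (\ref{level}). By (\ref{super}), (\ref{layer}), and the maximum principle, $z=o(1)$ in $D\setminus K$. The boundary gradient estimate on balls of radius $\ep$ now gives $\partial_rz=o(1/\ep)$ on $\partial D$. Hence $\ep\,\partial_ru=2a(g-u(0))+o(1)$. Since ${\rm div}(e^{-2\Phi/\ep}\nabla u)=0$, we have $\int_{\partial D}e^{-2\varphi/\ep}\partial_ru=0$, and (\ref{gibbs}) follows.

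2) We choose $\varphi$ with nested wells, as in the known examples of Gibbs measures with no zero-temperature limit \cite{ER}, \cite{CR}. Let $x_+,x_-$ be opposite points of $\partial D$. Put $t_m=2^{-m^2}$ and $\eta_m=2^{-m^3}$ for $m\ge m_0$, with $m_0$ large. Let $V_m\subset\partial D$ be the ball of radius $t_m$ centered at $x_+$ for even $m$ and at $x_-$ for odd $m$. Let $\chi_m:\partial D\to[0,1]$ equal $1$ on $V_m\cup V_{m+1}$ and $0$ outside $2V_m\cup2V_{m+1}$, with $\|\chi_m\|_{C^k}\le C_kt_{m+1}^{-k}$. The series
\[
\varphi=\sum_{m\ge m_0}\eta_m(1-\chi_m)
\]
converges in every $C^k$. We have $\varphi\le2\eta_{m+1}$ on $V_m$, and $\varphi\ge\eta_m$ outside $2V_m\cup2V_{m+1}$.

Take $\ep=\eta_{m+1}$. The integral of $e^{-2\varphi/\ep}$ over $V_m$ is at least $ct_m^{d-1}$. The integral over the complement of $2V_m$ is at most $Ct_{m+1}^{d-1}+Ce^{-2\eta_m/\eta_{m+1}}=o(t_m^{d-1})$. So $\mu^{0,\ep}$ tends to the unit mass at $x_+$ along even $m$, and to the unit mass at $x_-$ along odd $m$. By Theorem~\ref{several}, both corresponding FKW processes are limit points.
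\end{proof}

\subsection{Closed flow lines}

We turn to fields tangent to the boundary. Here the starting point is forgotten because of fast motion along $\partial D_k$. Again, nothing is assumed about $v$ away from the boundary.

\begin{theorem}\label{tangent}
Suppose that, for some defining function $H$ and some constant $\beta\ge0$,
\begin{equation}\label{normal}
v\cdot\nabla H=-\frac\beta2|\nabla H|^2H+O(H^2)\quad\text{near }\partial D_k .
\end{equation}
Suppose also that the flow of $v$ on $\partial D_k$ has a unique invariant probability measure $m$. Then condition (c) of Theorem~\ref{crit} holds for $D_k$, with
\[
\nu_k={\rm const}\cdot|\nabla H|\,m .
\]
If this is so for every $k$, the trace converges to the corresponding FKW process.
\end{theorem}

\begin{proof}
Put $y=H/\sqrt\ep$ and $\mathcal B=\frac12(\partial_y^2-\beta y\partial_y)$. For functions on $[0,\infty)$, put $\|\xi\|=\int_0^\infty|\xi(y)|e^{-\beta y^2/2}dy$. All estimates are uniform in $x\in\partial D_k$. Recall that $\E_x\ell_\sigma$ and $\E_xA_\sigma$ are bounded.

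1) For continuous $\xi\ge0$ with compact support in $[0,\infty)$,
\begin{equation}\label{occ2}
\limsup_{\ep\downarrow0}\ \ep^{-1/2}\,\E_x\int_0^\sigma\big(1_D\,\xi(y)\big)(X^\ep_t)\,dt\le C\|\xi\|,
\end{equation}
where $C$ does not depend on $\xi$. To prove this, we may add to $\xi$ an arbitrarily small multiple of $(y_0-y)^+$, with $y_0$ beyond the support of $\xi$. Define
\[
\Theta(0)=0,\qquad\Theta'(y)=2e^{\beta y^2/2}\int_y^\infty\xi(t)e^{-\beta t^2/2}dt .
\]
Then $\mathcal B\Theta=-\xi$, and $\Theta'$ is bounded by a multiple of the modified $\xi$. Let $w=\sqrt\ep\,\Theta(y)$ in $D_k$ and $w=0$ in $U$. By (\ref{normal}), for small $\ep$,
\[
L^\ep w=-\ep^{-1/2}|\nabla H|^2\xi+O(\Theta')\le-c\,\ep^{-1/2}\xi\quad\text{in }D_k,
\]
with $c$ independent of $\xi$. Also $[w]=2|\nabla H|\,\|\xi\|$. Now (\ref{ito}) gives (\ref{occ2}).

2) On $\partial D_k$, let $\tilde v=v/|\nabla H|^2$, with flow $\Psi_t$. Put $\mathcal L=\tilde v\cdot\nabla_\theta+\mathcal B$. Let $g=\tilde v\cdot\nabla\zeta$ for a smooth $\zeta$ on $\partial D_k$. We construct a function with $y$-derivative $-g$ at $y=0$ that is almost annihilated by $\mathcal L$. Let
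\[
p_t(y)=\frac1{\sqrt{2\pi V_t}}\exp\Big(-\frac{y^2e^{-\beta t}}{2V_t}\Big),\qquad V_t=\int_0^te^{-\beta u}du .
\]
This is the density at $0$ of the diffusion on $\mathbb R$ with generator $\mathcal B$ started at $y$, so $\partial_tp=\mathcal Bp$. The product $p_t(y)e^{-\beta y^2/2}$ is the centered Gaussian density with variance $V_t$. Hence $\|p_t\|=1/2$ and $\|\partial_tp_t\|\le CV_t'/V_t\le C/t$.

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\varphi(y,\theta)=\int_0^\infty p_t(y)\,\chi(t/T)\,g(\Psi_t\theta)\,dt .
\]
For $y>0$, two integrations by parts give
\[
\mathcal L\varphi=\int_0^\infty\chi(t/T)\,\partial_t\big(p_t\,g\circ\Psi_t\big)dt
=\int_T^{2T}\zeta\circ\Psi_t\ \partial_t\big(p_t\,T^{-1}\chi'(t/T)\big)dt .
\]
Therefore $\|\sup_\theta|\mathcal L\varphi|\,\|\le C/T$. As $y\downarrow0$, the measures $-\partial_yp_t(y)\,dt$ on $[0,2T]$ tend to the unit mass at $0$. So $\varphi$, $\partial_y\varphi$, and their $\theta$-derivatives are continuous up to $y=0$, and $\partial_y\varphi(0,\cdot)=-g$. By the formula for $\mathcal L\varphi$, the same continuity holds for $\partial_y^2\varphi$.

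For fixed $T$, the functions $\varphi$ and $\partial_y\varphi$ have Gaussian decay in $y$. Given $\eta>0$, we can thus choose $T$, and then $y_1$, so that $\varphi_1=\chi(y/y_1)\varphi$ satisfies $\|\xi\|\le\eta$, where $\xi=\sup_\theta|\mathcal L\varphi_1|$.

3) Let $w=\sqrt\ep\,\varphi_1(y,\theta)$ in $D_k$. In $U$, let $w$ be $\sqrt\ep$ times a fixed smooth extension of $\varphi(0,\cdot)$. Then $w=O(\sqrt\ep)$, $Lw=O(\sqrt\ep)$ in $U$, and $[w]=-|\nabla H|g+O(\sqrt\ep)$. By (\ref{normal}), in $D_k$,
\[
L^\ep w=\ep^{-1/2}|\nabla H(\theta)|^2\mathcal L\varphi_1+O(1)\,1_{\{y\le2y_1\}} .
\]
From (\ref{ito}) and (\ref{occ2}) we get $\limsup|\Lambda^{x,\ep}(|\nabla H|g)|\le C\eta$. As $\eta$ was arbitrary,
\begin{equation}\label{cob}
\Lambda^{x,\ep}\big(|\nabla H|\,\tilde v\cdot\nabla\zeta\big)\to0\quad\text{for all smooth }\zeta .
\end{equation}

Let $\nu$ be a weak limit of $\Lambda^{x_\ep,\ep}$ along a sequence, with $x_\ep\in\partial D_k$. By (\ref{cob}), $\nu(|\nabla H|^{-1}v\cdot\nabla\zeta)=0$ for all $\zeta$. This means that $|\nabla H|^{-1}\nu$ is invariant under the flow of $v$, so it is a multiple of $m$. The multiple is fixed by (\ref{exit}) with $g=1$. This proves (c).
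\end{proof}

Now let $d=2$, let $\partial D$ be a single curve, and let $v\ne0$ on it. Write
\[
v\cdot\nabla s=a(\theta)-k(\theta)s+O(s^2).
\]
If $a\equiv0$, then $\partial D$ is a periodic orbit $\theta(t)$. Let $\bar k$ be the time average of $k$ along it. The multiplier of the return map is $\exp(-\oint k\,dt)$, so $\bar k=0$ when the nearby flow lines are closed.

\begin{corollary}\label{closed}
Let $\partial D$ be a periodic orbit with $\bar k\ge0$. Then $Y^\ep_t$ converges to the FKW process with measure $\nu=\Sigma(t)^{-1/2}dt$. Here $\Sigma$ is a positive periodic solution of
\[
\dot\Sigma=-2k\Sigma+\beta,
\]
with $\beta=0$ if $\bar k=0$ and $\beta=1$ if $\bar k>0$. In particular, for a field with closed flow lines,
\[
\nu(dl)={\rm const}\cdot\exp\Big(-\int_0^t{\rm div}\,v(\theta(u))\,du\Big)\,dl ,
\]
where $dl$ is the arc length at $\theta(t)$.
\end{corollary}

\begin{proof}
The function $H=s\,\Sigma(\theta)^{-1/2}$ satisfies (\ref{normal}), and $m$ is proportional to $dt$. If $\bar k=0$, then $\Sigma^{-1/2}=\exp\int_0^tk\,du$. The last formula follows from $dl=|v|\,dt$ and the identity ${\rm div}\,v=\frac d{dt}\ln|v|-k$ on $\partial D$.
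\end{proof}

This proves the statement conjectured in Section 4.4 of \cite{FKW}, for a general operator $L$.

\subsection{Sharpness and remaining questions}

\begin{theorem}\label{sharp}
(a) If $a<0$ at some point, then every limit point has infinite rank.

(b) Let $d=2$, let $\partial D$ be a single curve, and let $v\ne0$ on $\partial D$. Then the limit points are processes of admissible boundary systems of finite size if and only if $a\ge0$.
\end{theorem}

\begin{proof}
(a) Near a point where $a<0$, take flow-box coordinates $(\varpi,\varrho)$ for a smooth extension of $v|_{\overline D}$, in which $v=\partial_\varrho$ and $D=\{\varrho<0\}$. Let $x$ lie in a small boundary neighborhood $\gamma$ of this point, and put
\[
\xi=|\varpi-\varpi(x)|^2+(\varrho-\sqrt\ep)^2 .
\]
In $D$ we have $L^\ep\xi\le C-2\ep^{-1/2}$, so $L^\ep\xi\le C1_U$ for small $\ep$. Stop the process at the time $A^{-1}(t)$ or on leaving the ball of small radius $\eta$ around $x$, whichever comes first. For small $\ep$ this gives
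\[
\Prob_x\big({\rm dist}(Y^\ep_t,x)\ge\eta\big)\le C(\ep+t)/\eta^2,
\]
where the distance is taken in $\mathbb T^d$. Hence $\lambda B_\lambda\psi\to\psi$ in $L^\infty(\gamma)$ as $\lambda\to\infty$, for every $\psi\in C(\overline U)$. So $\mathcal V$ is infinite-dimensional.

(b) Necessity follows from (a). Let $a\ge0$. The case $a\equiv0$, $\bar k\ge0$ is Corollary~\ref{closed}. In the other cases we show that $v$ is trapping, so that Theorem~\ref{main} applies. For $H=se^{\phi(\theta)}$,
\[
v\cdot\nabla H=e^\phi\big(a+(v_\theta\phi'-k)s+O(s^2)\big),
\]
where $v_\theta$ is the tangential component of $v$ on $\partial D$. It is enough to have $v_\theta\phi'>k$ on the compact set $Z=\{a=0\}$. If $Z\ne\partial D$, take $\phi'=Cv_\theta$ on a proper arc containing $Z$. This works for large $C$, because $v_\theta\ne0$ on $Z$. If $Z=\partial D$ and $\bar k<0$, solve $v_\theta\phi'=k-\bar k$.
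\end{proof}

Some questions remain open. We do not determine which admissible systems occur as limit points for a fixed smooth field. We do not identify the limits of infinite rank. For fields with $a\ge0$ that are covered by neither Theorem~\ref{main} nor Theorem~\ref{tangent}, we have only the general statements of Theorem~\ref{crit} and Lemmas~\ref{compact} and~\ref{structure}.

\end{document}
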